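\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb C}
\newcommand{\chat}{\widehat{\CC}}
\newcommand{\Hp}{{\mathbb H}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\eproof{$\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf The sharp bound on the $L^1$-norm of a projective structure by the length of the bending lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be the Schwarzian differential and $\lambda$ the bending lamination of a complex projective structure on a closed surface. We show that $\|\Phi\|_1\le L(\lambda)$, that equality holds only for Fuchsian structures, and that the constant $1$ is optimal in every genus. The inequality does not involve $\|\Phi\|_\infty$ and implies the $L^2$-bound of Bridgeman and Bromberg. The proof rests on an estimate for the exterior Riemann map of a convex set in the plane.
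\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. A complex projective structure $\Sigma$ on $S$ can be recorded analytically, by its conformal structure $X_\Sigma$ and the Schwarzian derivative $\Phi_\Sigma$ of its developing map. It can also be recorded geometrically, following Thurston, by a hyperbolic surface $Y_\Sigma$ and a measured lamination $\lambda_\Sigma$ along which $Y_\Sigma$ is bent. The $L^p$-norms of $\Phi_\Sigma$ in the hyperbolic metric of $X_\Sigma$ and the length $L(\lambda_\Sigma)$ of the lamination on $Y_\Sigma$ all measure how far $\Sigma$ is from being Fuchsian, and one wants to know how these measurements are related.

Bridgeman, Brock and Bromberg \cite[Theorem 2.10]{BBB} deduced from an estimate of Anderson \cite{anderson} that $L(\lambda_\Sigma)\le 4\pi|\chi(S)|\,\|\Phi_\Sigma\|_\infty$. In the opposite direction there is the following result, proved with $W$-volume for quotients of domains in \cite{BB1} and for all projective structures in \cite{BB2}.

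\begin{theorem}[Bridgeman--Bromberg]\label{old}
Every projective structure $\Sigma$ on $S$ satisfies
$$\|\Phi_\Sigma\|_2\le\left(1+\|\Phi_\Sigma\|_\infty\right)\sqrt{L(\lambda_\Sigma)}.$$
\end{theorem}

Here the Schwarzian appears on both sides. We show that Theorem \ref{old} follows from a sharp inequality whose right-hand side is the length alone.

\begin{theorem}\label{main}
Every projective structure $\Sigma$ on $S$ satisfies
$$\|\Phi_\Sigma\|_1\le L(\lambda_\Sigma),$$
with equality only if $\Sigma$ is Fuchsian. For each $S$ the constant $1$ is optimal, even among quotients of simply connected domains in $\chat$.
\end{theorem}

The norm $\|\Phi_\Sigma\|_1$ is the extremal length of the horizontal foliation of $\Phi_\Sigma$, which Schlenker \cite{schlenker} proposed as the analogue at infinity of $L(\lambda_\Sigma)$. When $X_\Sigma$ is held fixed, results of Dumas \cite[Theorem 1.1]{dumas} and Tanigawa \cite{tanigawa} give $\|\Phi_\Sigma\|_1=\frac12L(\lambda_\Sigma)+O(1+\sqrt{L(\lambda_\Sigma)})$, with an implied constant depending on $X_\Sigma$. Theorem \ref{main} is uniform in both the conformal structure and the genus. It also bounds the other norms.

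\begin{corollary}\label{maincor}
Let $\Sigma$ be a projective structure on $S$ and let $1\le p\le\infty$.
\begin{enumerate}
\item We have $\|\Phi_\Sigma\|_p\le\|\Phi_\Sigma\|_\infty^{1-1/p}L(\lambda_\Sigma)^{1/p}$.
\item If $X_\Sigma$ has injectivity radius at least $\delta$ then
$$\|\Phi_\Sigma\|_p\le\left(\frac{\coth^2(\delta/2)}{4\pi}\right)^{1-1/p}L(\lambda_\Sigma).$$
\end{enumerate}
\end{corollary}

As $\sqrt x\le\frac12(1+x)$, the case $p=2$ of (1) implies Theorem \ref{old} with an extra factor of $\frac12$. We make no claim that the constants in the corollary are optimal when $p>1$.

The length $L(\lambda_\Sigma)$ is the difference between the areas of the projective and hyperbolic metrics. Applying the area theorem to one round disk around each point therefore gives $\|\Phi_\Sigma\|_1\le\frac32L(\lambda_\Sigma)$. To reach the sharp constant we use all the maximal round disks that contain a given point. As in the work of Kulkarni and Pinkall \cite{KP}, we send the point to infinity, so that the union of these disks becomes the exterior of a convex set. This set is cut out of a Euclidean disk one bending line at a time, and each bending line improves the pointwise bound by an explicit amount. Over the whole surface these improvements add up to exactly $\frac12L(\lambda_\Sigma)$.

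\section{Convex sets in the plane}

A {\em disk polygon} is an intersection $K\subset\CC$ of finitely many closed Euclidean disks that has non-empty interior. For each angle $\theta$ there is a unique point $P(\theta)=x(\theta)+iy(\theta)$ of $\partial K$ at which $e^{i\theta}$ is an outward normal. The function $P$ is continuous and piecewise smooth, with $P'=i\varrho e^{i\theta}$ where $\varrho$ is the radius of curvature. At a corner $\varrho=0$. We define
$$E(K)=\int_{\{y\sin\theta>0\}}\left(\tfrac12y^2+\varrho\,y\sin\theta\right)d\theta .$$
A disk of radius $R$ centered at $0$ has $E=\frac{3\pi}2R^2$.

\subsubsection*{The exterior Riemann map}

\begin{prop}\label{energy}
Let $K$ be a disk polygon and let $\Psi(w)=w+\sum_{n\ge0}a_nw^{-n}$ map $\{|w|>c\}$ conformally onto $\CC\smallsetminus K$. Then
$$\frac{3\pi}2\left(c^2-\re a_1\right)\le E(K).$$
\end{prop}

We will apply the Dirichlet principle, as in the classical theory of polarization \cite{PS}, to a test function given by McShane's Lipschitz extension formula \cite{mcshane}. For related geometric estimates of half-plane capacity see \cite{LLN}.

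\medskip
{\bf Proof:} The function $\im(\Psi(w)-w-c^2/w)$ is bounded and harmonic on $\{|w|>c\}$ and has the same boundary values as $\im\Psi$. Its Dirichlet integral and the area of $K$ are, respectively,
$$\pi\frac{|a_1-c^2|^2}{c^2}+\pi\sum_{n\ge2}\frac{n|a_n|^2}{c^{2n}}\qquad\mbox{and}\qquad\pi c^2-\pi\sum_{n\ge1}\frac{n|a_n|^2}{c^{2n}}.$$
Adding these, the Dirichlet principle gives
\begin{equation}\label{dirichlet}
2\pi\left(c^2-\re a_1\right)\le\int_\CC|\nabla f|^2
\end{equation}
for every Lipschitz function $f$ that tends to $0$ at infinity and satisfies $f(\zeta)=\im\zeta$ on $K$.

We construct $f$ on the upper half-plane $\Hp$, with hyperbolic distance $d$. Let $K^+=K\cap\Hp$ and set
$$f(\zeta)=\max_{\eta\in K^+}\ (\im\eta)\,e^{-d(\zeta,\eta)},$$
or $f=0$ if $K^+$ is empty. The expression being maximized is at most $\im\eta$, so the maximum is attained and $f$ tends to $0$ at infinity. Since $\log\im$ is $1$-Lipschitz for $d$ we have $f(\zeta)\le\im\zeta$. Equality holds on the set $N$ of points of $\Hp$ that lie in $K^+$ or vertically below it. The function $\log f$ is also $1$-Lipschitz for $d$, so the Euclidean gradient satisfies $|\nabla f|\le f/\im\zeta\le1$. Hence the Dirichlet integral of $f$ is at most the integral of $f^2$ against hyperbolic area. The contribution of $N$ to the latter is its Euclidean area,
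\begin{equation}\label{shadow}
\int_0^\pi\varrho\,y_+\sin\theta\,d\theta,\qquad y_+=\max(y,0).
\end{equation}

Now take $\zeta\in\Hp\smallsetminus N$ and let $\eta$ attain the maximum. The geodesic from $\eta$ to $\zeta$ does not point straight down, so its initial direction is $-ie^{2i\theta}$ for some $\theta\in(0,\pi)$. The Euclidean gradient of $\log\im\eta-d(\zeta,\eta)$ with respect to $\eta$ is
$$\frac{i-ie^{2i\theta}}{\im\eta}=\frac{2\sin\theta}{\im\eta}\,e^{i\theta}.$$
By maximality this is an outward normal to $K$, so $\eta=P(\theta)$. For $\theta\in(0,\pi)$ with $y(\theta)>0$, let $t\mapsto\Gamma(\theta,t)$ be the unit speed geodesic ray leaving $P(\theta)$ in the direction $-ie^{2i\theta}$. We have shown that each $\zeta\in\Hp\smallsetminus N$ can be written as $\Gamma(\theta,t)$ with $f(\zeta)=y(\theta)e^{-t}$.

The hyperbolic Jacobian of $\Gamma$ is the absolute value of the normal component $J(t)$ of the Jacobi field $\partial_\theta\Gamma$. At $t=0$ the normal direction is $e^{2i\theta}$, so $J(0)=\varrho\sin\theta/y$. The derivative $J'(0)$ is the rate at which the initial direction turns relative to parallel transport along $P$, which is $2+x'/y=2-\varrho\sin\theta/y$. Since $J''=J$,
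$$J(t)=2\sinh t+\frac{\varrho\sin\theta}y\,e^{-t}\ge0.$$
By the area formula the contribution of $\Hp\smallsetminus N$ is at most
$$\int_0^\pi\!\!\int_0^\infty y_+^2e^{-2t}J\,dt\,d\theta=\int_0^\pi\left(\tfrac23y_+^2+\tfrac13\varrho\,y_+\sin\theta\right)d\theta.$$
Together with \eqref{shadow} this is $\frac43$ times the part of $E(K)$ with $0<\theta<\pi$. On the lower half-plane we let $f$ be the negative of the function given by the mirror image of this construction. Then $f$ is admissible in \eqref{dirichlet} and $\int_\CC|\nabla f|^2\le\frac43E(K)$. \eproof

\subsubsection*{Flattening an arc}

Suppose that the boundary of a disk polygon contains the circular arc
$$I=\left\{o+re^{i\theta}\ :\ |\theta-\mu|\le s\right\},\qquad 0<s\le\pi/2.$$
We {\em flatten} $I$ by moving it towards its chord through circular arcs with the same endpoints, so that the half-angle $s$ decreases at unit speed. Then $o$, $r$ and $s$ are functions of the time $t$, and $\mu$ is constant. The half-length $r\sin s$ and the midpoint $o+re^{i\mu}\cos s$ of the chord are also constant, so
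\begin{equation}\label{motion}
\dot s=-1,\qquad\dot r=r\cot s,\qquad\dot o=-\frac{re^{i\mu}}{\sin s}.
\end{equation}
We will express the variation of $E$ with the functions
\begin{align*}
u(s)&=1-s\cot s,&q(s)&=3u(s)-\sin^2s,\\
A(s)&=s-\sin s\cos s,&V(s)&=\tfrac32\sin^2s\tan s-A(s).
\end{align*}
Let $\nu(\theta)=(\cos(\theta-\mu)-\cos s)_+/\sin s$. Integrating over the circle gives
\begin{equation}\label{moments}
\int\nu=2u,\qquad\int\nu\cos(\theta-\mu)=\frac A{\sin s},\qquad\int\nu\cos2(\theta-\mu)=\tfrac23\sin^2s.
\end{equation}
In particular $q=3\int\nu\sin^2(\theta-\mu)$. As $u\le1-\cos s\le\sin^2s$ we obtain
\begin{equation}\label{elementary}
0\le q\le2\sin^2s,\qquad 2u\le2(1-\cos s)\le\sin s\tan s\le\sin^2s+\tfrac14\tan^2s.
\end{equation}
Finally, $V(0)=0$ and $V'=\sin^2s+\frac32\tan^2s$ is positive and increasing on $(0,\pi/2)$. For positive $s_j$ it follows that
\begin{equation}\label{super}
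0\le\sum V(s_j)\le V(s)\qquad\mbox{whenever}\qquad\sum s_j\le s<\pi/2.
\end{equation}

\begin{lemma}\label{flatten}
Let $m=\im o$. As $I$ is flattened $E(K)$ is locally Lipschitz in $t$, and for almost every $t$
$$-\frac d{dt}\left(E(K)+V(s)m^2\right)\ge\left(1+\tfrac1{10}\sin^2\mu\right)r^2q(s).$$
\end{lemma}

{\bf Proof:} The point $P$ is a locally Lipschitz function of $(t,\theta)$. It is stationary for $\theta$ outside $[\mu-s,\mu+s]$ and equals $o+re^{i\theta}$ inside. So by \eqref{motion} we have $\dot P=-r(\nu+i\nu')e^{i\theta}$. The part of $E(K)$ with $0<\theta<\pi$ is $E^+=\int_0^\pi(\frac12y_+^2-y_+x')\,d\theta$. By Stokes' theorem it is locally Lipschitz in $t$, with
\begin{align*}
\dot E^+&=\int_{\{0<\theta<\pi,\ y>0\}}\left(y\dot y+\dot xy'-\dot yx'\right)d\theta-\big[y_+\dot x\big]_0^\pi\\
&=-\int_{\{0<\theta<\pi,\ y>0\}}\left(ry(\nu\sin\theta+\nu'\cos\theta)+r^2\nu\right)d\theta+\big[ry_+\nu\cos\theta\big]_0^\pi.
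\end{align*}
We integrate the $\nu'$ term by parts, using that $y'=r\cos\theta$ where $\nu>0$. The boundary terms cancel. Adding the mirror image computation for $\pi<\theta<2\pi$ gives
$$-\dot E=\int_{\{y\sin\theta>0\}}\nu\left(r^2\sin^2\theta+2ry\sin\theta\right)d\theta.$$

Write $\sigma=r\sin\theta$. Where $\nu>0$ we have $y=m+\sigma$, so the integrand is $\nu(3\sigma^2+2m\sigma)$. If also $y\sin\theta\le0$ then $\sigma$ lies between $0$ and $-m$, and $3\sigma^2+2m\sigma-m^2=(3\sigma-m)(\sigma+m)\le0$. Therefore, by \eqref{moments} and the symmetry of $\nu$ about $\mu$,
\begin{align*}
-\dot E&\ge\int_0^{2\pi}\nu\left(3\sigma^2+2m\sigma-m^2\right)d\theta\\
&=r^2q+2r^2\sin^2s\sin^2\mu+2A\,\frac{mr\sin\mu}{\sin s}-2um^2.
\end{align*}
By \eqref{motion} we also have
$$-\frac d{dt}\left(Vm^2\right)=V'm^2+2V\,\frac{mr\sin\mu}{\sin s}.$$
Set $h=r\sin s\sin\mu$ and $k=m\tan s$. We have $A+V=\frac32\sin^2s\tan s$, and $V'-2u\ge\frac54\tan^2s$ by \eqref{elementary}. Thus
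$$-\frac d{dt}\left(E+Vm^2\right)\ge r^2q+2h^2+3hk+\tfrac54k^2=r^2q+\tfrac15h^2+\tfrac54\left(k+\tfrac65h\right)^2.$$
The lemma follows since $h^2\ge\frac12r^2q\sin^2\mu$, again by \eqref{elementary}. \eproof

\section{Complex projective structures}

Let $\Sigma$ be a projective structure on $S$, with universal cover $\tilde\Sigma$ and developing map $F\colon\tilde\Sigma\to\chat$. We identify a conformal metric with its area form and write $\hat g_h$ for the hyperbolic metric, of curvature $-1$. The pointwise norm of the Schwarzian is $\|\Phi_\Sigma(z)\|=|\Phi_\Sigma|/\hat g_h$, and $\|\Phi_\Sigma\|_p$ is the $L^p$-norm of this function with respect to $\hat g_h$. In particular $\|\Phi_\Sigma\|_1=\int_\Sigma|\Phi_\Sigma|$.

\subsubsection*{Subdomains}

For a simply connected domain $U\subset\tilde\Sigma$ let $\hat g_U$ be its hyperbolic metric and let $\Phi_U$ be the Schwarzian of $F$ in a uniformizing coordinate for $U$. To compare these with $\hat g_h$ and $\Phi_\Sigma$ at a point $z\in U$ we {\em normalize at $z$}. That is, we identify $\tilde\Sigma$ with $\{|w|>1\}\cup\{\infty\}$ so that $z=\infty$, and compose $F$ with a M\"obius transformation so that
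$$F(w)=w+b_0+b_1w^{-1}+\cdots$$
near $\infty$. Let $\iota(w)=w+e_0+e_1w^{-1}+\cdots$ map $\{|w|>c\}\cup\{\infty\}$ conformally onto $U$. The coefficient of $w^{-1}$ in $F\circ\iota$ is $b_1+e_1$. Computing in the coordinate $1/w$ shows that at $z$
\begin{equation}\label{coefficients}
\hat g_U=c^2\hat g_h,\qquad|\Phi_\Sigma|=\tfrac32|b_1|\,\hat g_h,\qquad|\Phi_\Sigma-\Phi_U|=\tfrac32|e_1|\,\hat g_h.
\end{equation}
The next lemma is a classical inequality for bounded univalent functions (see \cite{BS,nehari2}).

\begin{lemma}\label{area_thm}
We have $|e_1|\le c^2-1$. Equivalently, $|\Phi_\Sigma-\Phi_U|\le\frac32(\hat g_U-\hat g_h)$ on $U$.
\end{lemma}

{\bf Proof:} If $|\eta|=1$ then $w+\eta/w$ is injective on $\{|w|>1\}$, so $\iota+\eta/\iota$ is univalent on $\{|w|>c\}$. The area theorem gives $|e_1+\eta|\le c^2$, and we maximize over $\eta$. \eproof

\subsubsection*{The tree of round disks}

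A domain $D\subset\tilde\Sigma$ is a {\em round disk} if $F$ maps it homeomorphically onto a round disk in $\chat$. The {\em projective metric} $\hat g_\Sigma$ at $z$ is the minimum of $\hat g_D$ over the round disks containing $z$. It is continuous, and by the Schwarz lemma $\hat g_\Sigma\ge\hat g_h$, with equality at some point only if $\Sigma$ is Fuchsian. By \cite[\S2.3]{BBB},
\begin{equation}\label{area_pr}
\int_\Sigma\left(\hat g_\Sigma-\hat g_h\right)=L(\lambda_\Sigma).
\end{equation}

Call $\Sigma$ {\em simple} if $\lambda_\Sigma$ is a simple closed geodesic $\gamma$ with a weight $\beta>0$. If $\gamma$ has length $\ell$ on $Y_\Sigma$ then $L(\lambda_\Sigma)=\beta\ell$. Thurston's parameterization is a homeomorphism and weighted simple closed curves are dense among measured laminations, so simple structures are dense. We recall the grafting description of a simple structure (see \cite{KT,dumas_survey}).

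The surface $\tilde\Sigma$ is obtained from $\tilde Y_\Sigma$ by inserting a Euclidean strip of width $\beta$ along each lift of $\gamma$. We call the closed hyperbolic pieces {\em plaques} and the parallel lines that foliate the closed strips {\em leaves}. Collapsing each plaque and each leaf to a point gives a map $\kappa\colon\tilde\Sigma\to T$ to a tree whose edges have length $\beta$. The group $\pi_1(S)$ acts transitively on the edges. To each $\tau\in T$ there is equivariantly associated a round disk $D_\tau\supset\kappa^{-1}(\tau)$, and these disks have the following properties.
\begin{itemize}
\item[(D1)] On $\kappa^{-1}(\tau)$ we have $\hat g_\Sigma=\hat g_{D_\tau}$.
\item[(D2)] Identify an edge, with either orientation, with $[0,\beta]$. There is a conformal coordinate $\xi$ taking the union of its disks to $\{0<\im\xi<\pi+\beta\}$ in which $F$ is $e^\xi$ followed by a M\"obius transformation. In this coordinate $D_t=\{t<\im\xi<t+\pi\}$, the leaf at $t$ is $\{\im\xi=t+\pi/2\}$, and the stabilizer of the edge is generated by $\xi\mapsto\xi+\ell$.
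\item[(D3)] If $\tau$ is a vertex then the complement of its plaque in $D_\tau$ is a union of disjoint hyperbolic half-planes, one for each edge leaving $\tau$. In the coordinate of such an edge the half-plane is $\{\pi/2<\im\xi<\pi\}$.
\end{itemize}

\section{A pointwise bound}

In this section $\Sigma$ is simple. Fix $z\in\tilde\Sigma$, let $\tau_0=\kappa(z)$ and orient $T$ away from $\tau_0$. If $\tau_0$ is interior to an edge we treat the two halves of that edge separately. Let
$$T_z=\{\tau\in T\ :\ z\in D_\tau\}.$$
Normalize at $z$. For $\tau\in T_z$ the set $B_\tau=\chat\smallsetminus F(D_\tau)$ is a closed Euclidean disk, with center $o$ and radius $r$, say. By \eqref{coefficients}, $r^2=\hat g_{D_\tau}/\hat g_h$ at $z$. We add a constant to $F$ so that $B_{\tau_0}$ is centered at $0$. By (D1) its radius $R$ satisfies $R^2=\hat g_\Sigma/\hat g_h$ at $z$.

Consider an oriented edge that meets $T_z$, with its coordinate $\xi$. Each leaf of this edge separates $\tilde\Sigma$, and $z$ lies on or behind it. So $\im\xi(z)\le t+\pi/2$ for every point $t$ of the edge, with equality only at $\tau_0$. Hence $t\in T_z$ exactly when
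$$s=\im\xi(z)-t$$
is positive, and then $s\in(0,\pi/2]$. Thus $T_z$ meets each edge in an initial segment, and $T_z$ is a subtree containing $\tau_0$.

The side $\{\im\xi=t+\pi\}$ of $D_t$ corresponds to an arc of $\partial B_t$, which we call the {\em front arc}. Its harmonic measure from $z$ is $s/\pi$, so it has the form $\{o+re^{i\theta}:|\theta-\mu|\le s\}$. By (D2) its endpoints do not depend on $t$. So as $t$ increases the front arc is flattened, in the sense of Section 2. By (D2) and (D3), the front arcs of the edges leaving a point of $T_z$ have disjoint interiors. If the point is not $\tau_0$ they are contained in the final front arc of the incoming edge.

We define, integrating with respect to length in the tree,
$$Q(z)=\frac1\pi\int_{T_z}r^2q(s).$$

\begin{prop}\label{pointwise}
If $\Sigma$ is simple then at every point
$$\max\left\{|\Phi_\Sigma|,\ \tfrac1{14}\left(\hat g_\Sigma-\hat g_h\right)\right\}\le\tfrac32\left(\hat g_\Sigma-\hat g_h\right)-Q\,\hat g_h.$$
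\end{prop}

The second term in the maximum is needed only for the case of equality in Theorem \ref{main}.

\medskip
{\bf Proof:} Let $T'\subset T_z$ be a subtree containing $\tau_0$ that is a union of finitely many closed segments, lying in distinct oriented edges. Let $K=\bigcap_{\tau\in T'}B_\tau$. We build $T'$ outwards from $\tau_0$ one segment at a time, and follow the corresponding intersection of disks.

We claim that adding a segment changes this intersection only by flattening the front arc of the segment. Assume inductively that the current intersection $K'$ is a disk polygon, and that the initial front arcs of the segments available to be added lie in $\partial K'$ and have disjoint interiors. This holds for $K'=B_{\tau_0}$. Suppose the next segment starts at $\tau$ with front arc $I$. Since $I\subset K'\subset B_\tau$, the convex sets $K'$ and $B_\tau$ agree on the side of the chord of $I$ that contains $I$. On this side the disks of the segment shrink, and on the other side they grow. So intersecting with them flattens $I$ and leaves the rest of $\partial K'$ unchanged. The front arcs of the newly available segments are subarcs of the flattened arc with disjoint interiors, and the induction continues.

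Now integrate Lemma \ref{flatten} along each segment and add. This gives
$$E(K)-E(B_{\tau_0})+\sum_{\rm segments}\Big[V(s)m^2\Big]_{\rm start}^{\rm end}\le-\int_{T'}\left(1+\tfrac1{10}\sin^2\mu\right)r^2q(s).$$
The terms of the sum at $\tau_0$ vanish because $m=0$ there. This remains true, as a limit, if $s=\pi/2$ at $\tau_0$, since at distance $t$ from $\tau_0$ we then have $m=O(t)$ and $V(s)=O(1/t)$. Every other endpoint is the end of exactly one segment. The segments that start there have the same value of $m$, and their half-angles add up to at most that of the incoming segment. By \eqref{super} the sum is non-negative. Therefore
\begin{equation}\label{upper}
E(K)\le\frac{3\pi}2R^2-\int_{T'}\left(1+\tfrac1{10}\sin^2\mu\right)r^2q(s).
\end{equation}

Next we bound $E(K)$ from below. The inverses of the maps $F|_{D_\tau}$, $\tau\in T'$, agree near $\infty$. As the intersection of two round disks in $\chat$ is connected, any two of them agree wherever both are defined. Hence $F$ maps $U=\bigcup_{\tau\in T'}D_\tau$ conformally onto $\chat\smallsetminus K$. In particular $U$ is simply connected. Applying Proposition \ref{energy} to $\Psi=F\circ\iota$ and then Lemma \ref{area_thm}, we get
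$$E(K)\ge\frac{3\pi}2\left(c^2-\re(b_1+e_1)\right)\ge\frac{3\pi}2\left(1-\re b_1\right).$$
We combine this with \eqref{upper} and let $T'$ exhaust $T_z$. Since $q\ge0$, monotone convergence gives
\begin{equation}\label{directional}
\frac1\pi\int_{T_z}\left(1+\tfrac1{10}\sin^2\mu\right)r^2q(s)\le\tfrac32\left(R^2-1\right)+\tfrac32\re b_1.
\end{equation}

We are free to replace $F(w)$ by $e^{i\omega}F(e^{-i\omega}w)$. This multiplies $b_1$ by $e^{2i\omega}$, adds $\omega$ to $\mu$, and preserves $r$, $s$ and $R$. Choosing $\omega$ so that $\re b_1=-|b_1|$, we see from \eqref{coefficients} and \eqref{directional} that
$$Q(z)\le\tfrac32\left(R^2-1\right)-\|\Phi_\Sigma(z)\|.$$
Averaging \eqref{directional} over $\omega$ instead gives $\frac{21}{20}Q(z)\le\frac32(R^2-1)$, which is the same as $Q(z)\le(\frac32-\frac1{14})(R^2-1)$. These two inequalities are the proposition. \eproof

\section{Comparing $\|\Phi_\Sigma\|_1$ and $L(\lambda_\Sigma)$}

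Although $Q(z)$ involves infinitely many edges, its integral can be computed on a single one.

\begin{lemma}\label{integral}
If $\Sigma$ is simple then $\int_\Sigma Q\,\hat g_h=\frac12L(\lambda_\Sigma)$.
\end{lemma}

{\bf Proof:} For $0<s<\pi$ let $\bar q(s)=q(\min(s,\pi-s))$. The function $\bar q(\im\xi-t)$ on $D_t$ does not depend on the orientation of the edge, and $r^2\hat g_h=\hat g_{D_t}=|d\xi|^2/\sin^2(\im\xi-t)$. So on $\tilde\Sigma$
$$Q\,\hat g_h=\frac1\pi\sum_{\rm edges}\int_0^\beta{\bf 1}_{D_t}\,\frac{\bar q(\im\xi-t)}{\sin^2(\im\xi-t)}\,|d\xi|^2\,dt.$$
The terms are non-negative and are permuted transitively by $\pi_1(S)$. The integral of the sum over $\Sigma$ is therefore the integral of one term over a fundamental domain for $\xi\mapsto\xi+\ell$:
$$\int_\Sigma Q\,\hat g_h=\frac{2\beta\ell}\pi\int_0^{\pi/2}\frac{q(s)}{\sin^2s}\,ds=\frac{2\beta\ell}\pi\left[\frac{3A(s)}{2\sin^2s}-s\right]_0^{\pi/2}=\frac{\beta\ell}2.$$
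\eproof

For a lower bound we bend along a short geodesic.

\begin{lemma}\label{lower}
For every $\epsilon\in(0,\pi/2)$ there is an $\ell_0>0$ with the following property. If $\Sigma$ is simple with $\ell\le\ell_0$, and $\alpha=1+\beta/\pi$, then
$$\|\Phi_\Sigma\|_1\ge\frac{\alpha+1}{2\alpha}\left(1-\frac{8\epsilon}{\pi\alpha}\right)L(\lambda_\Sigma).$$
\end{lemma}

{\bf Proof:} Let $U=\{0<\im\xi<\pi\alpha\}$ be the strip in (D2). It is uniformized by $e^{\xi/\alpha}$, so
$$\hat g_U=\frac{|d\xi|^2}{\alpha^2\sin^2(\im\xi/\alpha)},\qquad\Phi_U=-\tfrac12\left(1-\alpha^{-2}\right)d\xi^2.$$
Let $C$ be the quotient of $\{\epsilon<\im\xi<\pi\alpha-\epsilon\}$ by $\xi\mapsto\xi+\ell$. By the collar lemma there is an $\ell_0$, depending only on $\epsilon$, such that for $\ell\le\ell_0$ the annulus $C$ embeds in $\Sigma$ as the union of the inserted cylinder and the two halves of a collar of $\gamma$ in $Y_\Sigma$. Then
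$$\int_C\hat g_\Sigma=L(\lambda_\Sigma)+2\ell\cot\epsilon,\qquad\int_C\hat g_U=\frac{2\ell}\alpha\cot\frac\epsilon\alpha.$$
Since $\hat g_\Sigma\ge\hat g_h$, equation \eqref{area_pr} implies $\int_C\hat g_h\ge2\ell\cot\epsilon$. Also $A(s)=\int_0^s2\sin^2t\,dt\le2s\sin^2s$, so $u'=A/\sin^2s\le2s$. Hence
$$\int_C\left(\hat g_U-\hat g_h\right)\le\frac{2\ell}\epsilon\big(u(\epsilon)-u(\epsilon/\alpha)\big)\le2\ell\epsilon\left(1-\alpha^{-2}\right).$$
By Lemma \ref{area_thm},
$$\|\Phi_\Sigma\|_1\ge\int_C|\Phi_U|-\frac32\int_C\left(\hat g_U-\hat g_h\right)\ge\frac\ell2\left(1-\alpha^{-2}\right)(\pi\alpha-8\epsilon).$$
As $L(\lambda_\Sigma)=\pi(\alpha-1)\ell$ this is the stated bound. \eproof

We can now prove the results stated in the introduction.

\medskip
\noindent{\bf Theorem \ref{main}}
{\em Every projective structure $\Sigma$ on $S$ satisfies
$$\|\Phi_\Sigma\|_1\le L(\lambda_\Sigma),$$
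with equality only if $\Sigma$ is Fuchsian. For each $S$ the constant $1$ is optimal, even among quotients of simply connected domains in $\chat$.}

\medskip
{\bf Proof:} If $\Sigma$ is simple we integrate Proposition \ref{pointwise} and apply \eqref{area_pr} and Lemma \ref{integral} to get
\begin{equation}\label{final}
\int_\Sigma\max\left\{|\Phi_\Sigma|,\ \tfrac1{14}\left(\hat g_\Sigma-\hat g_h\right)\right\}\le\tfrac32L(\lambda_\Sigma)-\tfrac12L(\lambda_\Sigma)=L(\lambda_\Sigma).
\end{equation}
A general $\Sigma$ is a limit of simple structures $\Sigma_j$, and $L(\lambda_{\Sigma_j})\to L(\lambda_\Sigma)$. Identify the universal covers with the unit disk so that the deck groups converge and the developing maps converge locally uniformly. Then the Schwarzians converge. If $D_j$ is a round disk for $\Sigma_j$ containing $z$ and $\hat g_{D_j}(z)$ is bounded, then the Riemann maps of the $D_j$ based at $z$ subconverge to the Riemann map of a round disk for $\Sigma$. Thus $\hat g_\Sigma\le\liminf\hat g_{\Sigma_j}$, and by Fatou's lemma \eqref{final} holds for $\Sigma$. This proves the inequality.

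If $\|\Phi_\Sigma\|_1=L(\lambda_\Sigma)$ then \eqref{final} and continuity force $\hat g_\Sigma-\hat g_h\le14|\Phi_\Sigma|$ everywhere. As $S$ has genus at least two, $\Phi_\Sigma$ has a zero. There $\hat g_\Sigma=\hat g_h$, so $\Sigma$ is Fuchsian.

Finally, given $\epsilon$, fix a hyperbolic structure on $S$ with a simple closed geodesic of length at most $\ell_0$ and let its weight $\beta$ tend to $0$. By Lemma \ref{lower} the lower limit of $\|\Phi_\Sigma\|_1/L(\lambda_\Sigma)$ is at least $1-8\epsilon/\pi$. These structures converge to a Fuchsian one, so eventually $\|\Phi_\Sigma\|_\infty\le\frac12$, and then the developing map is injective by Nehari's theorem \cite{nehari}. As $\epsilon$ is arbitrary, the constant $1$ cannot be lowered. \eproof

{\bf Proof of Corollary \ref{maincor}:} Part (1) follows from Theorem \ref{main} and the inequality $\|\Phi_\Sigma\|_p\le\|\Phi_\Sigma\|_\infty^{1-1/p}\|\Phi_\Sigma\|_1^{1/p}$. For (2), identify $\tilde\Sigma$ with the unit disk so that a given point is $0$, and write $\Phi_\Sigma=\phi\,dw^2$. The disk $\{|w|<\tanh(\delta/2)\}$ embeds in $\Sigma$, so by the mean value property
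$$\|\Phi_\Sigma(0)\|=\frac{|\phi(0)|}4\le\frac{\coth^2(\delta/2)}{4\pi}\|\Phi_\Sigma\|_1\le\frac{\coth^2(\delta/2)}{4\pi}L(\lambda_\Sigma).$$
This bounds $\|\Phi_\Sigma\|_\infty$, and substituting the bound in (1) gives (2). \eproof

\end{document}
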